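\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bE}{\mathbf E}
\newcommand{\bN}{\mathbf N}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bT}{\mathbf T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bDe}{\boldsymbol\Delta}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
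\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Optimal Quadratic Surrogates for Schatten-$p$ Minimization by Iteratively Reweighted Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iteratively reweighted least squares (IRLS) recovers a low-rank matrix by minimizing quadratic models of a smoothed Schatten-$p$ objective. Its fast variants weight the row and column spaces together, and their global analysis requires the model to majorize the objective. It was recently proved that the harmonic mean of the one-sided weights does so for the nuclear norm, $p=1$, and is the best power mean in that case. In the nonconvex range $0<p<1$, for which the harmonic mean was introduced, its validity and the identity of the best weights have remained open.
In this paper, we determine the optimal weights for every $0\le p\le2$, with $p=0$ standing for the log-determinant. The weight coupling two smoothed singular values $a$ and $b$ is $(a^{p-1}+b^{p-1})/(a+b)$ for $p\le1$ and $((a^p+b^p)/2)^{1-2/p}$ for $p\ge1$. A symmetric weighting rule majorizes if and only if it is at least this large, and no other quadratic polynomial fits between the resulting model and the objective. The proof adapts a recent surrogate construction for log-determinant rates, in which a continuum of quadratic bounds is integrated into one finite-dimensional model.
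It follows that the least valid power-mean exponent is $p/(p-2)$ for $1\le p<2$ but jumps to $0$ for $p<1$. In particular, harmonic-mean IRLS is not a descent method for any $p<1$, and we show that it can cycle. With the optimal weights, IRLS descends monotonically and keeps the superlinear local order $2-p$.
\end{abstract}

\begin{IEEEkeywords}
Iteratively reweighted least squares (IRLS), majorization-minimization (MM), Schatten quasi-norm, low-rank recovery, Stieltjes function.
\end{IEEEkeywords}

\section{Introduction}
Recovering a low-rank matrix from few linear measurements is a basic task in signal processing, with matrix completion and phase retrieval as standard examples. The rank is usually replaced by a penalty on the singular values, such as the nuclear norm~\cite{RFP}, the log-determinant~\cite{FHB}, or the Schatten-$p$ quasi-norm with $0<p<1$. Iteratively reweighted least squares (IRLS) handles all of them by solving a sequence of weighted least-squares problems. For vectors, tangency to the objective dictates the weight of each nonzero coordinate~\cite{DDFG}. For matrices, it dictates only the diagonal weights in the singular basis, and the off-diagonal ones have to be designed.

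Existing designs fall into two lines. The first reweights on one side only, using either the column space~\cite{FRW} or the row space~\cite{MF} of the iterate. These models majorize the objective by concavity of a trace function, but they are loose. The second line combines both sides. K\"ummerle and Sigl~\cite{KS} took the harmonic mean of the one-sided weights and obtained local convergence of order $2-p$ for $0<p<1$. Two-sided weights were developed further in K\"ummerle's thesis~\cite{Kthesis}. For the log-determinant, the geometric mean gives local quadratic convergence~\cite{KV}, and its majorization property is treated in~\cite{KM}. A proof of its optimality was announced in~\cite{KV} and deferred.

Closest to this work is the recent paper of K\"ummerle, Masak and St\"oger~\cite{KMS}. For the smoothed nuclear norm, they prove that the harmonic mean majorizes, and that the power mean of exponent $q$ majorizes exactly when $q\ge-1$. They also report that the proof of~\cite[Lemma~14]{KS}, which would give majorization for the harmonic mean in general, is faulty. Thus the range $0<p<1$, where IRLS is superlinear, was left without a justification of its standard two-sided weights. Majorization is what makes IRLS a majorization-minimization (MM) method~\cite{SBP}, and so it is the starting point of the usual global analysis.

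Our approach comes from a different application. To maximize log-determinant rates in wireless networks, Jiao, Yi, Jin and Caire~\cite{JYJC} lift a scalar tangent bound along the eigendirections of an auxiliary matrix. They also show that quadratic transforms, applied pointwise under an integral representation of the objective, collapse into one finite-dimensional surrogate. We use these two devices to answer the following question: for a given $p$, which two-sided weights majorize the smoothed Schatten-$p$ objective, and which of them are tightest?

Our contributions are the following.
\begin{itemize}
\item We prove a two-sided quadratic bound for singular-value penalties, and deduce an explicit majorizer for all $0\le p\le2$ and all matrix shapes (Theorems~\ref{thm:ineq} and~\ref{thm:major}). The result covers every penalty whose derivative is a Stieltjes function.
\item We show that this majorizer is the least one among all symmetric weighting rules, and that no other quadratic majorizer lies below it (Theorem~\ref{thm:opt}). At $p=1$ this strengthens the power-mean optimality of~\cite{KMS}, and at $p=0$ it gives a precise form of the optimality announced in~\cite{KV}.
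\item We find the exact range of valid power means for every $0\le p<2$ (Corollary~\ref{cor:power}). For $p<1$, the harmonic mean lies outside this range, and the resulting iteration can ascend and cycle (Proposition~\ref{prop:cycle}). Hence the majorization property behind~\cite[Lemma~14]{KS} cannot be restored by another proof.
\item We show that IRLS with the optimal weights is monotone and locally superlinear (Theorem~\ref{thm:conv}).
\end{itemize}

Section~\ref{sec:prelim} describes the quadratic models and the tools. Section~\ref{sec:main} constructs the optimal surrogate, and Section~\ref{sec:power} relates it to the power means. Section~\ref{sec:alg} applies it to low-rank recovery. Section~\ref{sec:example} gives a numerical example, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\textbf{Notation:} Matrices are bold, have entries in $\K\in\{\mathbb R,\mathbb C\}$, and are of size $d\times D$ with $d\le D$ unless stated otherwise. The case $d>D$ follows by transposition. We write $(\cdot)^H$ for the conjugate transpose, $\circ$ for the entrywise product, and $\sigma_1\ge\dots\ge\sigma_d$ for the singular values. The inner product is $\langle\bX,\bY\rangle=\Re\tr(\bX^H\bY)$, with norm $\|\cdot\|_F$, and $\|\cdot\|$ is the spectral norm. The matrix units are $\bE_{ij}$.

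\section{Preliminaries}\label{sec:prelim}
The Schatten penalties are $f(x)=x^p/p$ for $0<p\le2$ and $f(x)=\log x$ for $p=0$. We treat them within two classes of functions on $(0,\infty)$.
\begin{itemize}
\item \emph{Type I:} $f$ is nonconstant and
\begin{equation}\label{eq:stieltjes}
f'(x)=\beta+\int_{[0,\infty)}\frac{d\mu(s)}{x+s},
\end{equation}
where $\beta\ge0$ and $\mu$ is a positive measure with $\int(1+s)^{-1}d\mu(s)<\infty$.
\item \emph{Type II:} $f(x)=x^p/p$ with $1\le p\le2$.
\end{itemize}
Type~I contains $\log(x+\delta)$ for $\delta\ge0$ and, by~\eqref{eq:euler} below, all Schatten penalties with $0\le p\le1$. Throughout, $f$ is of one of these types, and
\begin{equation}
w(t)\triangleq\frac{f'(t)}{t},\qquad c(t)\triangleq f(t)-\frac{tf'(t)}2 .
\end{equation}
Since $w$ is nonincreasing, $u\mapsto f(\sqrt u)$ is concave. Its tangent lines give the scalar IRLS bound
\begin{equation}\label{eq:scalar}
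f(x)\le c(t)+\tfrac12w(t)x^2,\qquad x,t>0,
\end{equation}
with equality at $x=t$.

\subsection{The Quadratic Models of IRLS}
Following~\cite{KV,KMS}, for $\eps>0$ let $f_\eps(x)=f(x)$ if $x\ge\eps$, and $f_\eps(x)=c(\eps)+\frac12w(\eps)x^2$ if $0\le x\le\eps$. The smoothed objective is
\begin{equation}
F_\eps(\bZ)\triangleq\sum_{i=1}^d f_\eps(\sigma_i(\bZ)).
\end{equation}
Let the current iterate have the full singular value decomposition $\bX=\bU[\diag(\sigma_1,\dots,\sigma_d),\mathbf 0]\bV^H$, and put
\begin{equation}\label{eq:t}
t_i\triangleq\max(\sigma_i,\eps)\ \ (i\le d),\qquad t_j\triangleq t_d\ \ (d<j\le D).
\end{equation}
A \emph{core} is a $d\times D$ matrix $\bH$ with positive entries and $H_{ii}=w(t_i)$. It defines a weight operator and a model,
\begin{align}
\cW(\bZ)&\triangleq\bU\big[\bH\circ(\bU^H\bZ\bV)\big]\bV^H,\label{eq:W}\\
Q_{\bH}(\bZ)&\triangleq\sum_{i=1}^dc(t_i)+\tfrac12\langle\bZ,\cW(\bZ)\rangle .\label{eq:Q}
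\end{align}
We have $f_\eps(\sigma_i)=c(t_i)+\frac12w(t_i)\sigma_i^2$ and $f_\eps'(\sigma_i)=w(t_i)\sigma_i$. The gradient of $F_\eps$ at $\bX$ is $\bU[\diag(f_\eps'(\sigma_i)),\mathbf 0]\bV^H$~\cite{LS}. Therefore
\begin{equation}\label{eq:tangent}
Q_{\bH}(\bX)=F_\eps(\bX),\qquad \cW(\bX)=\nabla F_\eps(\bX),
\end{equation}
so that~\eqref{eq:Q} is the usual tangent model with curvature $\cW$. An IRLS step minimizes it over an affine set. We say that $\bH$ \emph{majorizes} if $Q_{\bH}(\bZ)\ge F_\eps(\bZ)$ for all $\bZ$.

A \emph{symmetric rule} is a positive symmetric function $\varphi$ with $\varphi(t,t)=w(t)$, used through $H_{ij}=\varphi(t_i,t_j)$. The rules considered so far are power means,
\begin{equation}\label{eq:powermean}
\varphi_q(a,b)\triangleq\Big(\frac{w(a)^q+w(b)^q}{2}\Big)^{1/q},
\end{equation}
with $q=-1$ the harmonic mean and the limit $q=0$ the geometric mean.

\subsection{Why Is the Two-Sided Problem Nontrivial?}
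For the one-sided core $H_{ij}=w(t_i)$, the model is affine in $\bZ\bZ^H$, and concavity proves majorization. A two-sided model is not a function of $\bZ\bZ^H$ or of $\bZ^H\bZ$. Moreover, the singular vectors of $\bZ$ are unrelated to those of $\bX$, so~\eqref{eq:scalar} cannot be applied entry by entry.

The known cases also suggest a wrong answer. The exponents $q=0$ at $p=0$ and $q=-1$ at $p=1$ are both given by $q=p/(p-2)$.\footnote{To our recollection, this exponent is proposed in~\cite{Kthesis}. We have not been able to consult the thesis, and no result here depends on it.} We will see that this exponent is optimal for $p\ge1$, but that it fails to majorize for every $0<p<1$.

\subsection{Quadratic Transform and Integral Representation}
We need two standard facts. The first is the quadratic transform~\cite{SY}, in the operator form of~\cite[Lemma~1]{JYJC}. If $\mathcal D$ is a self-adjoint positive definite operator on matrices, then
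\begin{equation}\label{eq:QT}
\langle\bZ,\mathcal D^{-1}(\bZ)\rangle\ge2\langle\bZ,\bY\rangle-\langle\bY,\mathcal D(\bY)\rangle\quad\text{for all }\bY,
\end{equation}
as one sees by completing the square. The second is
\begin{equation}\label{eq:euler}
x^{-\theta}=\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{s^{-\theta}}{x+s}\,ds,\qquad 0<\theta<1,\ x>0 .
\end{equation}
It applies eigenvalue-wise to positive definite operators, and with $\theta=1-p$ it gives~\eqref{eq:stieltjes} for $0<p<1$.

\section{The Optimal Quadratic Surrogate}\label{sec:main}
\subsection{A Two-Sided Inequality}
For $a,b>0$, define
\begin{equation}\label{eq:h}
h(a,b)\triangleq
\begin{cases}
\dfrac{f'(a)+f'(b)}{a+b}, & \text{Type I},\\[3mm]
\Big(\dfrac{a^p+b^p}{2}\Big)^{1-2/p}, & \text{Type II}.
\end{cases}
\end{equation}
Both formulas give $2/(a+b)$ for $f(x)=x$. In each case $h$ is a symmetric rule, and it is nonincreasing in each argument.

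\begin{theorem}[Two-Sided Inequality]\label{thm:ineq}
For all $t_1,\dots,t_n>0$ and every invertible $\bZ\in\K^{n\times n}$,
\begin{equation}\label{eq:ineq}
\sum_{k=1}^nf(\sigma_k(\bZ))\le\sum_{i=1}^nc(t_i)+\frac12\sum_{i,j=1}^nh(t_i,t_j)|Z_{ij}|^2,
\end{equation}
with equality at $\bZ=\diag(t_1,\dots,t_n)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ineq}.
\end{proof}

\begin{remark}[The two mechanisms]
For Type~II, we apply~\eqref{eq:scalar} along the singular directions of $\bZ$, with a separate contact value in each direction. This needs~\eqref{eq:euler} with $\theta=2/p-1$, and so it stops at $p=1$. For Type~I, we instead write the objective as an integral of shifted log-determinants and bound each one by a quadratic. The polar factor of $\bZ$ appears in each bound, but only with a weight of the form $g(t_i)+g(t_j)$, so unitarity eliminates it.
\end{remark}

\subsection{Smoothing and Rectangular Matrices}
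Let $\bH^\star$ be the core $H^\star_{ij}=h(t_i,t_j)$ with $t$ as in~\eqref{eq:t}, and let $Q^\star$ be its model.

\begin{theorem}[Global Majorization]\label{thm:major}
For every $\eps>0$ and all $\bX,\bZ\in\K^{d\times D}$, we have $F_\eps(\bZ)\le Q^\star(\bZ)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:major}.
\end{proof}

The same rule is valid for the other common smoothing~\cite{MF,KS}, namely $\bar F_\eps(\bZ)\triangleq\sum_{i\le d}f\big(\sqrt{\sigma_i(\bZ)^2+\eps^2}\big)$.

\begin{corollary}\label{cor:sqrt}
Let $t_j=\sqrt{\sigma_j(\bX)^2+\eps^2}$ for $j\le d$ and $t_j=\eps$ for $j>d$, and let $\cW$ be given by~\eqref{eq:W} with $H_{ij}=h(t_i,t_j)$. Then
\[
\bar F_\eps(\bZ)\le\sum_{i=1}^d\Big(c(t_i)+\frac{\eps^2w(t_i)}2\Big)+\frac12\langle\bZ,\cW(\bZ)\rangle
\]
for all $\bZ$, with equality at $\bZ=\bX$.
\end{corollary}
\begin{proof}
By unitary invariance, take $\bU$ and $\bV$ to be identities. The matrix
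\[
\begin{bmatrix}\eps\bI_d&\bZ\\-\bZ^H&\eps\bI_D\end{bmatrix}
\]
is $\eps\bI$ plus a skew-Hermitian matrix. Its singular values are therefore the numbers $\sqrt{\sigma_i(\bZ)^2+\eps^2}$, each taken twice, and $D-d$ copies of $\eps$. Apply Theorem~\ref{thm:ineq} to it with the list $(t_1,\dots,t_d,t_1,\dots,t_D)$. Since $c(\eps)+\frac12w(\eps)\eps^2=f(\eps)$, the term $(D-d)f(\eps)$ cancels, and division by two gives the bound. Equality at $\bX$ follows from $\sigma_i(\bX)^2+\eps^2=t_i^2$.
\end{proof}

\subsection{Optimality}
We return to $F_\eps$ and show that Theorem~\ref{thm:major} cannot be improved.

\begin{theorem}[Optimality]\label{thm:opt}
Fix $\bX$ and $\eps>0$.
\begin{enumerate}
\item[(a)] Every majorizing core satisfies
\begin{equation}\label{eq:necessary}
\tfrac12(H_{ij}+H_{ji})\ge h(t_i,t_j),\qquad 1\le i<j\le d .
\end{equation}
\item[(b)] If $P$ is a real polynomial of degree at most two in the real coordinates of $\bZ$, and $F_\eps\le P\le Q^\star$ everywhere, then $P=Q^\star$.
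\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:opt}.
\end{proof}

\begin{corollary}[All Valid Symmetric Rules]\label{cor:rules}
Let $d\ge2$ and $\eps>0$. A symmetric rule $\varphi$ majorizes at every $\bX$ if and only if $\varphi\ge h$ on $[\eps,\infty)^2$.
\end{corollary}
\begin{proof}
Enlarging the off-diagonal entries of a core enlarges its model, so Theorem~\ref{thm:major} gives sufficiency. Any $a\ge b\ge\eps$ can be the two leading singular values of $\bX$, so~\eqref{eq:necessary} gives necessity.
\end{proof}

\begin{remark}
The convention in~\cite{KV,KMS} is $t_j=\eps$ for $j>d$. Corollary~\ref{cor:rules} also holds with it, because $h(t_i,\eps)\ge h(t_i,t_d)$. When $D>d$ and $\sigma_d>\eps$, the choice~\eqref{eq:t} gives a strictly smaller model than that of~\cite{KMS}, even for the nuclear norm.
\end{remark}

\begin{remark}
Symmetry is needed to speak of a least majorizer. A one-sided core also majorizes, and it is generally smaller than $\bH^\star$ in some entries and larger in others. By~\eqref{eq:necessary}, it can never gain on average over a transposed pair of entries.
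\end{remark}

\section{Interconnections with Power-Mean Weights}\label{sec:power}
From now on $f$ is a Schatten penalty, so that $w(t)=t^{p-2}$. We first locate the power means relative to $h$. We then show what happens to the algorithm when majorization fails.

\subsection{The Exact Range of Valid Exponents}
\begin{corollary}[Power-Mean Threshold]\label{cor:power}
Let $d\ge2$, $\eps>0$ and $q\in\mathbb R$. The rule $\varphi_q$ majorizes at every $\bX$ if and only if
\[
q\ge\begin{cases}0,&0\le p<1,\\ p/(p-2),&1\le p<2.\end{cases}
\]
For $0<p<1$, no power mean coincides with the optimal rule.
\end{corollary}
\begin{proof}
We use Corollary~\ref{cor:rules} and the fact that $\varphi_q(a,b)$ is strictly increasing in $q$ when $a\ne b$. For $1\le p<2$ we have $h=\varphi_{p/(p-2)}$, which proves the claim. For $p<1$, put $u=\frac12\log(a/b)$. Then
\begin{equation}\label{eq:cosh}
\frac{h(a,b)}{\varphi_0(a,b)}=\frac{\cosh((1-p)u)}{\cosh u}\le1,
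\end{equation}
and the inequality is strict if $p>0$ and $a\ne b$. If $q<0$ and $a\ge b$, then
\begin{equation}\label{eq:qneg}
\varphi_q(a,b)\le2^{1/|q|}a^{p-2},
\end{equation}
whereas $h(a,b)\ge b^{p-1}/(2a)$. Hence $h/\varphi_q\to\infty$ as $a/b\to\infty$.
\end{proof}

The ratio~\eqref{eq:cosh} is asymptotic to $(b/a)^{p/2}$ as $a/b\to\infty$. For $0<p<1$, even the best valid power mean is therefore too large by an unbounded factor when a large singular value is paired with a small one.

\subsection{Failure of the Harmonic Mean for $p<1$}
A model that does not majorize might still produce descent. The next result excludes this for all $q<0$, and for both smoothings.

\begin{proposition}[Ascent and Cycling]\label{prop:cycle}
Let $0\le p<1$, $q<0$ and $\eps=1$. Consider IRLS with the rule $\varphi_q$ for the objective $F_\eps$ or $\bar F_\eps$, with $t_i$ as in~\eqref{eq:t} or Corollary~\ref{cor:sqrt}, respectively, on the line
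\begin{equation}\label{eq:line}
\bZ(\tau)=\begin{bmatrix}a&\tau\\-\tau&1\end{bmatrix},\qquad\tau\in\mathbb R .
\end{equation}
For all sufficiently large $a$, the following hold.
\begin{enumerate}
\item[(a)] The only stationary point is the global minimizer $\tau=0$.
\item[(b)] From every sufficiently small $\tau\ne0$, one step strictly increases the objective.
\item[(c)] For some $\tau_0>0$, the iteration started at $\tau_0$ alternates between $\tau_0$ and $-\tau_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a>1$. The singular values of $\bZ(\tau)$ satisfy $\sigma_1^2+\sigma_2^2=a^2+1+2\tau^2$ and $\sigma_1\sigma_2=a+\tau^2$. Hence
\[
\sigma_1-\sigma_2=a-1,\qquad\sigma_1+\sigma_2=\sqrt{(a+1)^2+4\tau^2},
\]
and both have $\tau$-derivative $2\tau/(\sigma_1+\sigma_2)$. For either smoothing, the scalar penalty has derivative $w(t_i)\sigma_i$ at $\sigma_i$. The objective $g(\tau)$ on the line is thus even, and
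\[
g'(\tau)=2\tau\eta(\tau),\qquad\eta\triangleq\frac{\sigma_1w(t_1)+\sigma_2w(t_2)}{\sigma_1+\sigma_2}>0 .
\]
This proves (a), and shows that $g$ increases strictly with $|\tau|$.

Let $\bJ=\bE_{12}-\bE_{21}$, and let $\cW_\tau$ be the weight operator at $\bZ(\tau)$. Since $\cW_\tau(\bZ(\tau))$ is the gradient of the objective, one step maps $\tau$ to $\rho(\tau)\tau$, where
\begin{equation}\label{eq:rho}
\rho(\tau)=1-\frac{2\eta(\tau)}{\langle\bJ,\cW_\tau(\bJ)\rangle}.
\end{equation}
The function $\rho$ is continuous because the singular values are simple. It is even because $\bZ(-\tau)=\bZ(\tau)^T$ and the core is symmetric.

At $\tau=0$ we have $t_1\ge a$ and $t_2\le\sqrt2$. Thus $\eta(0)\ge w(\sqrt2)/(a+1)$, while~\eqref{eq:qneg} gives
\[
\langle\bJ,\cW_0(\bJ)\rangle=2\varphi_q(t_1,t_2)\le2^{1+1/|q|}a^{p-2}.
\]
As $p<1$, it follows that $\rho(0)<-1$ for large $a$, which proves (b). Finally, $\eta\le w(t_2)$ and all core entries are at least $w(t_1)$, so $\rho(\tau)\ge1-w(t_2)/w(t_1)$. This lower bound tends to $0$ as $\tau\to\infty$. Hence $\rho(\tau_0)=\rho(-\tau_0)=-1$ for some $\tau_0>0$, which proves (c).
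\end{proof}

\begin{remark}
Since $\sigma_2(\bZ(\tau))\ge1$, the adaptive update $\eps\leftarrow\min(\eps,\sigma_2)$ of~\cite{KS} keeps $\eps=1$ on this line. The starting points above differ from the minimum-norm initialization of~\cite{KS}, and the line contains no rank-one matrix. The proposition therefore does not contradict their local rate near a low-rank solution. It shows that harmonic-mean IRLS has no general descent property.
\end{remark}

\section{Low-Rank Recovery via the Optimal Surrogate}\label{sec:alg}
\subsection{Problem Formulation and Algorithm}
Let $\cA$ be a linear map, let $\mathbf y$ lie in its range, and call $\bZ$ feasible if $\cA(\bZ)=\mathbf y$. We seek a feasible matrix of rank at most $r$, where $1\le r<d$. Algorithm~\ref{alg} is the iteration of~\cite{KV} with the core $\bH^\star$. This core equals $\eps^{p-2}$ wherever both singular values are at most $\eps$, so it has the block structure exploited in the implementation of~\cite{KV}.

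\begin{algorithm}[t]
\caption{IRLS with the Optimal Surrogate}\label{alg}
\begin{algorithmic}[1]
\State Choose a feasible $\bX_0$ and $\eps_{-1}\in(0,\infty]$;
\For{$k=0,1,\dots$}
\State Set $\eps_k=\min(\eps_{k-1},\sigma_{r+1}(\bX_k))$, and stop if $\eps_k=0$;
\State Form $\cW_k$ by~\eqref{eq:W}, with the core $\bH^\star$ at $(\bX_k,\eps_k)$;
\State Let $\bX_{k+1}$ be the feasible minimizer of $\langle\bZ,\cW_k(\bZ)\rangle$;
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Convergence}
For $p<1$, the optimal weights can be much larger than the harmonic mean. The next theorem shows that this does not cost the superlinear order. For a matrix $\bX_\star$ of rank $r$, let $\bPi_\star$ and $\bPi_\star'$ be the orthogonal projections onto its column and row spaces. Its tangent space is $\mathcal T\triangleq\{\bZ:(\bI-\bPi_\star)\bZ(\bI-\bPi'_\star)=\mathbf 0\}$.

\begin{theorem}[Descent and Superlinear Convergence]\label{thm:conv}
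Algorithm~\ref{alg} has the following properties.
\begin{enumerate}
\item[(a)] Let $0<p\le2$. For every $\cA$, the values $F_{\eps_k}(\bX_k)$ are nonincreasing and the iterates are bounded. If $\eps_k\to\bar\eps>0$, every accumulation point is stationary for $F_{\bar\eps}$ on the feasible set.
\item[(b)] Let $0\le p<1$, and let $\bX_\star$ be feasible of rank $r$ with $\ker\cA\cap\mathcal T=\{\mathbf 0\}$. There are $\delta,C>0$, depending on $\cA$, $\bX_\star$ and $p$, with the following property. If $\|\bX_k-\bX_\star\|_F\le\delta$ and $\eps_k=\sigma_{r+1}(\bX_k)$ for some $k$, then the iterates converge to $\bX_\star$, and
\[
\|\bX_{\ell+1}-\bX_\star\|_F\le C\|\bX_\ell-\bX_\star\|_F^{2-p},\qquad\ell\ge k .
\]
\item[(c)] Let $0<p<1$, and assume in addition that $\bX_\star$ is the only feasible matrix of rank at most $r$. From any initialization, either $\eps_k\to\bar\eps>0$, or the iterates converge to $\bX_\star$ with order $2-p$.
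\end{enumerate}
Stopping at $\bX_\star$ counts as convergence.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

The assumptions on $\cA$ in (b) and (c) hold whenever $\ker\cA$ contains no nonzero matrix of rank at most $2r$. We do not exclude the first alternative in (c), which would require further assumptions. The proof of (b) follows the pattern of the local analyses in~\cite{KS,KV}.

\section{Numerical Example}\label{sec:example}
Table~\ref{tab} evaluates~\eqref{eq:rho} in closed form for $F_\eps$ on the line~\eqref{eq:line}, with $p=1/2$, $a=25$ and $\eps=1$. Near the minimizer, a step with the rule $\varphi$ multiplies the error by approximately $\rho(0)=1-h(25,1)/\varphi(25,1)$. The harmonic mean nearly doubles the error, whereas the geometric and arithmetic means reduce it linearly. The optimal rule has $\rho(0)=0$, because for Type~I it equals the exact curvature of the objective in the antisymmetric direction $\bJ$.

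\begin{table}[t]
\centering
\caption{Weights and local error factors for $p=1/2$.}\label{tab}
\begin{tabular}{lccc}
\toprule
Rule & $\varphi(25,1)$ & $\rho(0)$ & Majorizes\\
\midrule
Harmonic, $q=-1$ & $1/63$ & $-1.908$ & no\\
$q=p/(p-2)=-1/3$ & $1/27$ & $-0.246$ & no\\
Optimal rule $h$ & $3/65$ & $0$ & yes\\
Geometric, $q=0$ & $5^{-3/2}$ & $0.484$ & yes\\
Arithmetic, $q=1$ & $63/125$ & $0.908$ & yes\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}
We characterized the symmetric weighting rules that majorize the smoothed Schatten-$p$ objective for all $0\le p\le2$, and showed that the least of them gives a model that no other quadratic majorizer improves. The optimal rule is a power mean for $p\ge1$. For $0<p<1$ it is not, and the harmonic mean used in that range can ascend and cycle. Replacing it by the optimal rule restores monotone descent and preserves local convergence of order $2-p$.

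\appendices
\section{Proof of Theorem~\ref{thm:ineq}}\label{app:ineq}
Equality at $\diag(t_1,\dots,t_n)$ is the equality case of~\eqref{eq:scalar}. For the inequality, write $\bZ=\sum_kz_k\bu_k\bv_k^H$, where $z_k=\sigma_k(\bZ)>0$ and $\{\bu_k\}$, $\{\bv_k\}$ are orthonormal bases.

\subsection{Type I}
Let $\bOm=\sum_k\bu_k\bv_k^H$ be the polar factor of $\bZ$, and put $m_{ij}=(t_i+t_j)/2$. Each row and column of $\bOm$ has unit norm, so for any real $g_1,\dots,g_n$,
\begin{equation}\label{eq:unitary}
\sum_{i,j}\frac{g_i+g_j}{2}|\Omega_{ij}|^2=\sum_ig_i .
\end{equation}
We first treat the two building blocks of~\eqref{eq:stieltjes}.

\begin{lemma}\label{lem:atoms}
Inequality~\eqref{eq:ineq} holds for $f(x)=x$, and for $f(x)=\log(x+s)$ with any $s\ge0$.
\end{lemma}
\begin{proof}
For $f(x)=x$, we have $h(t_i,t_j)=1/m_{ij}$ and $c(t)=t/2$. The scalar form of~\eqref{eq:QT} gives
\[
\sum_kz_k=\langle\bOm,\bZ\rangle\le\frac12\sum_{i,j}\Big(\frac{|Z_{ij}|^2}{m_{ij}}+m_{ij}|\Omega_{ij}|^2\Big),
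\]
and~\eqref{eq:unitary} completes this case.

Now let $f(x)=\log(x+s)$ and $\bT=\diag(t_1,\dots,t_n)$. The matrix $\bZ+s\bOm$ has singular values $z_k+s$. Apply $\log x\le(x^2-1)/2$ to each singular value of
\[
(\bT+s\bI)^{-1/2}(\bZ+s\bOm)(\bT+s\bI)^{-1/2}.
\]
The product of these singular values is $\prod_k(z_k+s)/\prod_i(t_i+s)$, so summing gives
\begin{multline}\label{eq:amgm}
\sum_k\log(z_k+s)-\sum_i\log(t_i+s)\\
\le\frac12\sum_{i,j}\frac{|Z_{ij}+s\Omega_{ij}|^2}{(t_i+s)(t_j+s)}-\frac n2 .
\end{multline}
For scalars $z,\omega$ and $m>0$,
\[
(m+s)\Big(\frac{|z|^2}{m}+s|\omega|^2\Big)-|z+s\omega|^2=\frac sm|z-m\omega|^2\ge0 .
\]
We use this with $m=m_{ij}$, together with the identity
\[
\frac{m_{ij}+s}{(t_i+s)(t_j+s)}=\frac12\Big(\frac1{t_i+s}+\frac1{t_j+s}\Big)=m_{ij}\,h(t_i,t_j).
\]
The result is
\begin{multline*}
\frac{|Z_{ij}+s\Omega_{ij}|^2}{(t_i+s)(t_j+s)}\le h(t_i,t_j)|Z_{ij}|^2\\
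+\frac12\Big(\frac s{t_i+s}+\frac s{t_j+s}\Big)|\Omega_{ij}|^2 .
\end{multline*}
By~\eqref{eq:unitary}, the last terms sum to $\sum_is/(t_i+s)$. The right-hand side of~\eqref{eq:amgm} is therefore at most
\[
\frac12\sum_{i,j}h(t_i,t_j)|Z_{ij}|^2-\frac12\sum_i\frac{t_i}{t_i+s}.
\]
Since $c(t)=\log(t+s)-t/(2(t+s))$, this is~\eqref{eq:ineq}.
\end{proof}

A general $f$ of Type~I can be written as
\[
f(x)=f(1)+\beta(x-1)+\int\ell_s(x)\,d\mu(s),
\]
where $\ell_s(x)=\log(x+s)-\log(1+s)$. For fixed $x>0$, both $\ell_s(x)$ and $\ell_s'(x)$ are $O(1/(1+s))$, and hence $\mu$-integrable. Let $\Delta[f]$ be the right-hand side of~\eqref{eq:ineq} minus its left-hand side, with $h$ given by the Type~I formula. This is a finite linear combination of values of $f$ and $f'$ at positive points, and it vanishes when $f$ is constant. By Lemma~\ref{lem:atoms},
\[
\Delta[f]=\beta\,\Delta[x\mapsto x]+\int\Delta[\ell_s]\,d\mu(s)\ge0 .
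\]

\subsection{Type II}
Put $\theta=2/p-1\in[0,1]$ and $\cM(\bY)=(\bT^p\bY+\bY\bT^p)/2$, where again $\bT=\diag(t_1,\dots,t_n)$. This operator multiplies the $(i,j)$ entry by $(t_i^p+t_j^p)/2$. The double sum in~\eqref{eq:ineq} thus equals $\langle\bZ,\cM^{-\theta}(\bZ)\rangle$. Define
\[
\alpha_k\triangleq\tfrac12\big(\bu_k^H\bT^p\bu_k+\bv_k^H\bT^p\bv_k\big)>0,
\]
so that $\sum_k\alpha_k=\sum_it_i^p$. For $\bY=\sum_ky_k\bu_k\bv_k^H$ with real $y_k$,
\[
\langle\bY,\cM(\bY)\rangle=\tfrac12\tr\big(\bT^p(\bY\bY^H+\bY^H\bY)\big)=\sum_k\alpha_ky_k^2 .
\]
For $s\ge0$, apply~\eqref{eq:QT} with $\mathcal D=\cM+s\,\mathrm{Id}$ and $y_k=z_k/(\alpha_k+s)$. This gives
\[
\langle\bZ,(\cM+s\,\mathrm{Id})^{-1}(\bZ)\rangle\ge\sum_k\frac{z_k^2}{\alpha_k+s}.
\]
Integrating by~\eqref{eq:euler}, we obtain
\begin{equation}\label{eq:jensen}
\langle\bZ,\cM^{-\theta}(\bZ)\rangle\ge\sum_k\alpha_k^{-\theta}z_k^2 .
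\end{equation}
The case $\theta=1$ is $s=0$, and the case $\theta=0$ is an identity. Inequality~\eqref{eq:jensen} is an instance of Davis's operator Jensen inequality~\cite{Davis}. Finally,~\eqref{eq:scalar} with the contact value $\alpha_k^{1/p}$ reads
\[
\frac{z_k^p}p\le\Big(\frac1p-\frac12\Big)\alpha_k+\frac12\alpha_k^{-\theta}z_k^2 .
\]
Summing over $k$, and using~\eqref{eq:jensen} and $c(t)=(1/p-1/2)t^p$, proves~\eqref{eq:ineq}.

\section{Proof of Theorem~\ref{thm:major}}\label{app:major}
By unitary invariance, take $\bU$ and $\bV$ to be identities.

First suppose that $\sigma_d(\bZ)\ge\eps$, so that $F_\eps(\bZ)=\sum_if(\sigma_i(\bZ))$. Append to $\bZ$ a further $D-d$ rows of norm $t_d$, orthogonal to each other and to the rows of $\bZ$. The resulting square matrix has the singular values of $\bZ$ and $D-d$ copies of $t_d$. Apply Theorem~\ref{thm:ineq} to it with $t_1,\dots,t_D$. Since $t_j\ge t_d$ for all $j$, each weight in an appended row is $h(t_d,t_j)\le w(t_d)$. Hence
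\[
F_\eps(\bZ)+(D-d)f(t_d)\le Q^\star(\bZ)+(D-d)\Big(c(t_d)+\frac{w(t_d)t_d^2}2\Big).
\]
The two terms with the factor $D-d$ are equal, so $F_\eps(\bZ)\le Q^\star(\bZ)$.

For a general $\bZ=\sum_{k\le d}z_k\bu_k\bv_k^H$, define a random matrix $\bZ'=\sum_kz_k'\bu_k\bv_k^H$ as follows. If $z_k\ge\eps$, let $z_k'=z_k$. Otherwise let $z_k'=\pm\eps$ with probabilities $(1\pm z_k/\eps)/2$. Then $\mathbb E\bZ'=\bZ$, and always $\sigma_d(\bZ')\ge\eps$. Put
\[
\begin{aligned}
\widehat F(\bZ)&=F_\eps(\bZ)-\tfrac12w(\eps)\|\bZ\|_F^2,\\
\widehat Q(\bZ)&=Q^\star(\bZ)-\tfrac12w(\eps)\|\bZ\|_F^2 .
\end{aligned}
\]
The function $f_\eps(x)-\frac12w(\eps)x^2$ is constant on $[0,\eps]$, so $\widehat F(\bZ')=\widehat F(\bZ)$. The function $\widehat Q$ is concave, because $H^\star_{ij}\le w(\eps)$. By the first case and Jensen's inequality,
\[
\widehat F(\bZ)=\mathbb E\widehat F(\bZ')\le\mathbb E\widehat Q(\bZ')\le\widehat Q(\bZ),
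\]
which is the claim.

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
Again take $\bU$ and $\bV$ to be identities, and let $\bX^\circ=[\diag(t_1,\dots,t_d),\mathbf 0]$. For every core,
\[
Q_{\bH}(\bX^\circ)=\sum_{i\le d}f(t_i)=F_\eps(\bX^\circ).
\]

\emph{Part (a).} Fix $i<j\le d$, and put $a=t_i$, $b=t_j$ and $\bar H=(H_{ij}+H_{ji})/2$. We change only the principal $2\times2$ block of $\bX^\circ$ on the indices $i,j$.

For Type~I, multiply this block on both sides by the same plane rotation through the angle $\vartheta$. It becomes
\[
\begin{bmatrix}a-(a+b)\sin^2\vartheta&(a+b)\sin\vartheta\cos\vartheta\\-(a+b)\sin\vartheta\cos\vartheta&b-(a+b)\sin^2\vartheta\end{bmatrix}.
\]
The resulting matrix $\bZ_\vartheta$ has the singular values of $\bX^\circ$. Expanding $Q_{\bH}$, and using $aw(a)+bw(b)=(a+b)h(a,b)$, gives
\begin{multline}\label{eq:rot}
Q_{\bH}(\bZ_\vartheta)-F_\eps(\bZ_\vartheta)=(a+b)^2\sin^2\vartheta\\
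\times\Big(\bar H\cos^2\vartheta-h(a,b)+\frac{w(a)+w(b)}2\sin^2\vartheta\Big).
\end{multline}
If $\bH$ majorizes, letting $\vartheta\to0$ shows that $\bar H\ge h(a,b)$.

For Type~II, put $m=((a^p+b^p)/2)^{1/p}\ge\eps$. Replace the block by one with zero diagonal and both off-diagonal entries equal to $m$, and call the result $\bZ_\times$. The value of $F_\eps$ is unchanged, since $2f(m)=f(a)+f(b)$. The value of $Q_{\bH}$ changes by $\bar Hm^2-m^p$. As $h(a,b)=m^{p-2}$,
\begin{equation}\label{eq:swap}
Q_{\bH}(\bZ_\times)-F_\eps(\bZ_\times)=m^2\big(\bar H-h(a,b)\big),
\end{equation}
and again $\bar H\ge h(a,b)$.

\emph{Part (b).} Let $G=Q^\star-F_\eps$ and $R=Q^\star-P$, so that $0\le R\le G$. Let $\mathcal G$ be the group generated by multiplying a row or column by a scalar of modulus one, and by permuting the columns $d,\dots,D$. These columns of $\bH^\star$ coincide by~\eqref{eq:t}, so $G$ is invariant under $\mathcal G$.

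The zeros of the nonnegative quadratic polynomial $R$ form an affine subspace. It contains $\pm\bX^\circ$, and hence $\mathbf 0$. So $R$ is a positive semidefinite quadratic form, and its zero set is its kernel $\mathcal N$. Let
\[
\mathcal N_0=\{\bZ:\gamma\bZ\in\mathcal N\text{ for all }\gamma\in\mathcal G\}.
\]
This is a $\mathcal G$-invariant real subspace, and it contains every zero of $G$, in particular $\bX^\circ$.

Fix $i<j\le d$. For Type~II,~\eqref{eq:swap} gives $G(\bZ_\times)=0$, so $\bZ_\times\in\mathcal N_0$. For Type~I,~\eqref{eq:rot} gives $G(\bZ_\vartheta)=O(\vartheta^4)$. Since $\gamma\bX^\circ\in\mathcal N$, for each $\gamma\in\mathcal G$ we have
\[
R\big(\gamma(\bZ_\vartheta-\bX^\circ)\big)=R(\gamma\bZ_\vartheta)\le G(\bZ_\vartheta)=O(\vartheta^4).
\]
Dividing by $\vartheta^2$ and letting $\vartheta\to0$ shows that $\bE_{ij}-\bE_{ji}\in\mathcal N_0$.

In both cases, for every $i,j\le d$, some element of $\mathcal N_0$ has a nonzero $(i,j)$ entry. Subtracting its image under a sign change of row $i$, and then doing the same for column $j$, isolates that entry. Multiplication by scalars of modulus one then gives $\K\bE_{ij}\subseteq\mathcal N_0$. The column permutations extend this to $j>d$. Thus $\mathcal N_0$ is the whole space, and $R=0$.

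\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}
\emph{Part (a).} For $x<\eps$, we have $\partial_\eps f_\eps(x)=\frac12w'(\eps)(x^2-\eps^2)\ge0$. Hence $F_\eps(\bZ)$ is nondecreasing in $\eps$, and it is at least $\sum_i\sigma_i(\bZ)^p/p$. Let $Q_k$ be the model at $(\bX_k,\eps_k)$, and put $\bDe_k=\bX_{k+1}-\bX_k\in\ker\cA$. By the optimality of $\bX_{k+1}$,
\begin{equation}\label{eq:normal}
\cW_k(\bX_{k+1})\perp\ker\cA .
\end{equation}
Theorem~\ref{thm:major},~\eqref{eq:tangent} and~\eqref{eq:normal} give
\[
F_{\eps_{k+1}}(\bX_{k+1})\le Q_k(\bX_{k+1})=F_{\eps_k}(\bX_k)-\tfrac12\langle\bDe_k,\cW_k(\bDe_k)\rangle .
\]
So the objective values decrease and the iterates are bounded. The eigenvalues of $\cW_k$ are at least $\max(\|\bX_k\|,\eps_0)^{p-2}$, which is bounded away from zero. Therefore $\bDe_k\to\mathbf 0$.

By~\eqref{eq:tangent} and~\eqref{eq:normal}, the projection of $\nabla F_{\eps_k}(\bX_k)$ onto $\ker\cA$ equals that of $-\cW_k(\bDe_k)$. Its norm is at most $\bar\eps^{\,p-2}\|\bDe_k\|_F$, which tends to zero. The gradient is jointly continuous in $\bX$ and $\eps>0$, so every accumulation point is stationary.

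\emph{Part (b).} Since $\ker\cA\cap\mathcal T=\{\mathbf 0\}$, there is $\kappa\ge1$ such that
\[
\|\bN\|_F\le\kappa\|(\bI-\bPi_\star)\bN(\bI-\bPi_\star')\|_F,\qquad\bN\in\ker\cA .
\]
Write $\bX=\bX_k$, $e=\|\bX-\bX_\star\|_F$, $\sigma=\sigma_r(\bX_\star)$ and $\eps=\eps_k=\sigma_{r+1}(\bX)$. Then $\eps\le e$. Assume that $e\le\sigma/(8\kappa)$. We express all matrices in the singular bases of $\bX$, and split them into blocks after the first $r$ rows and columns.

Let $\bPi$ project onto the first $r$ left singular vectors of $\bX$. Then $\|(\bI-\bPi)\bX_\star\|\le\eps+e\le2e$. Since the two projections have equal rank,
\[
\|\bPi-\bPi_\star\|=\|(\bI-\bPi)\bPi_\star\|\le2e/\sigma .
\]
The same bound holds for the right singular vectors. For $\bN\in\ker\cA$, it follows that
\begin{equation}\label{eq:transversal}
\|\bN_{22}\|_F\ge\Big(\frac1\kappa-\frac{4e}\sigma\Big)\|\bN\|_F\ge\frac{\|\bN\|_F}{2\kappa}.
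\end{equation}

Let $\bY_{ab}$ denote the blocks of $\bX_\star$. The off-diagonal blocks of $\bX$ vanish, so $\|\bY_{12}\|_F\le e$ and $\|\bY_{21}\|_F\le e$. The least singular value of $\bY_{11}$ is at least $\sigma-2e\ge\sigma/2$. As $\bX_\star$ has rank $r$, we have $\bY_{22}=\bY_{21}\bY_{11}^{-1}\bY_{12}$, and hence $\|\bY_{22}\|_F\le2e^2/\sigma$. Applying~\eqref{eq:transversal} to $\bX-\bX_\star$ gives $e\le2\kappa(\sqrt d\,\eps+2e^2/\sigma)$. Since $4\kappa e/\sigma\le1/2$, this yields
\begin{equation}\label{eq:epslower}
e\le4\kappa\sqrt d\,\eps .
\end{equation}
In particular, $\eps=0$ implies $\bX=\bX_\star$. Assume now that $\eps>0$.

We have $t_i\ge\sigma/2$ for $i\le r$, and $t_j=\eps$ for all $j>r$. So the entries of $\bH^\star$ are at most $(\sigma/2)^{p-2}$ on the $11$ block, at most $4\eps^{p-1}/\sigma$ on the off-diagonal blocks, and equal to $\eps^{p-2}$ on the $22$ block. Using $\eps\le e\le\sigma$, we obtain
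\[
\begin{aligned}
\eps^{2-p}\|\cW_k(\bX_\star)\|_F&\le\Big(\frac{2\eps}\sigma\Big)^{2-p}\|\bX_\star\|_F+\frac{8\eps e}\sigma+\frac{2e^2}\sigma\\
&\le C_1e^{2-p},
\end{aligned}
\]
where $C_1=(2/\sigma)^{2-p}\|\bX_\star\|_F+10\sigma^{p-1}$. Now put $\bN=\bX_{k+1}-\bX_\star\in\ker\cA$. By~\eqref{eq:transversal} and~\eqref{eq:normal},
\[
\frac{\eps^{p-2}}{4\kappa^2}\|\bN\|_F^2\le\langle\bN,\cW_k(\bN)\rangle=-\langle\bN,\cW_k(\bX_\star)\rangle .
\]
The Cauchy--Schwarz inequality gives $\|\bN\|_F\le Ce^{2-p}$ with $C=4\kappa^2C_1$.

Choose $\delta\le\sigma/(8\kappa)$ so that $C\delta^{1-p}\le1/(4\kappa\sqrt d)$. If $e\le\delta$, then~\eqref{eq:epslower} gives $\|\bN\|_F\le\min(e/4,\eps)$. Hence $\sigma_{r+1}(\bX_{k+1})\le\eps_k$, and so $\eps_{k+1}=\sigma_{r+1}(\bX_{k+1})$. The hypotheses of (b) thus hold at step $k+1$, and induction completes the proof.

\emph{Part (c).} If the algorithm stops, it does so at a feasible matrix of rank at most $r$, which is $\bX_\star$. Otherwise suppose that $\eps_k\to0$. Then $\eps_k<\eps_{k-1}$ for infinitely many $k$, and $\eps_k=\sigma_{r+1}(\bX_k)$ for each such $k$. By (a), a subsequence of these iterates converges. Its limit is feasible and has rank at most $r$, so it equals $\bX_\star$. Some iterate therefore satisfies the hypotheses of (b), which gives the conclusion.

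\end{document}
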